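\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\title{A Short Proof of the Bloch--Ogus Theorem over a DVR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ext}{ext}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof that the Cousin complex of \'etale cohomology is exact for every regular local ring geometrically regular over a discrete valuation ring. The proof needs no geometric presentation lemma, no extension of the residue field, no absolute purity theorem, and no separate treatment of essentially smooth rings.
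\end{abstract}

\maketitle

\section{Introduction}

In this note we simplify the proof of the mixed characteristic version of the Bloch--Ogus theorem \cite{BO}. The statement, due in this generality to Gaidai-Turlov \cite[Theorem 1.1]{GT}, reads as follows.

\begin{theorem}\label{main}
Let $R$ be a discrete valuation ring, $r$ a positive integer invertible in $R$, and $\Lambda$ a finite $\operatorname{Gal}(R)$-module killed by $r$, that is, a finite locally constant \'etale sheaf of $\mathbb Z/r$-modules on $\spec R$. Let $S$ be a regular local ring geometrically regular over $R$. Write $U=\spec S$, and let $\eta$ be the generic point of $U$. Then for every $n$ the Cousin complex
\[
0\to \HH^n(U,\Lambda)\to \HH^n(\eta,\Lambda)\to
\bigoplus_{x\in U^{(1)}}\HH^{n+1}_x(U,\Lambda)\to
\bigoplus_{x\in U^{(2)}}\HH^{n+2}_x(U,\Lambda)\to\dotsb
\]
is exact.
\end{theorem}

Here ``geometrically regular'' means flat with geometrically regular fibers. The ring $R$ need not be excellent, and its residue field is arbitrary.

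Over a field, the theorem is due to Bloch and Ogus \cite{BO} for smooth varieties and to Panin \cite{PanEqui} in general; see also \cite{CHK}. Over a DVR, Geisser \cite{Geisser} obtained it in a range of degrees, and Schmidt and Strunk \cite{SS} obtained it locally for the Nisnevich topology. L\"uders \cite{Lueders} proved it for smooth schemes over an excellent DVR. He follows Gillet and Levine \cite{GL} and works with \'etale homology, Poincar\'e duality and absolute purity. Panin \cite{PanMov} gave another approach, by moving lemmas, for a class of smooth schemes. The proof in \cite{GT} first makes the residue field infinite and perfect. It then settles the essentially smooth case by a presentation lemma and induction on the relative dimension. The general case needs a second induction, by the method of \cite{PanEqui}, which combines Popescu's theorem with absolute purity and Zariski sheaf cohomology.

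We apply Popescu's theorem to a single cohomology class. Prime avoidance then extends the class to a smooth curve over $U$, with support quasi-finite over $U$. The codimension of the new support is estimated on this curve by Krull's principal ideal theorem, and this makes the method of \cite{PanEqui} unnecessary. The class is killed by Lemma~\ref{vanishing}, which rests on Zariski's Main Theorem and the Chinese remainder theorem. The same lemma settles the case $\dim S=1$. Our argument uses direct images with proper support and the trace map of a curve, so it does not give the axiomatic version of the theorem mentioned in \cite[Section 2]{GT}.

Several ideas are borrowed. The relative curve with a section is Quillen's \cite{Quillen}, and multiplication by the class of a principal divisor comes from \cite{BO}. The use of quasi-finite supports and the reduction to a DVR at the generic point of the closed fiber go back to \cite{GL}; compare \cite{Lueders, PanMov}. Hypersurfaces through a section are used, in a projective setting, in \cite[Section 4]{PGT}. A function equal to $1$ on the boundary is the device behind Gillet's theorem for a DVR \cite{Gillet}, \cite[Appendix B]{CHK}, and Lemma~\ref{vanishing} is an \'etale form of the triviality of the relative Picard group \cite{SV} of a semi-local scheme. Our contribution is the direct argument over $U$ that combines them.

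\section{Preliminaries}\label{preliminaries}

We keep the notation of Theorem~\ref{main}. Put $V=\spec R$. Let $u$ be the closed point of $U$ and let $v$ be its image in $V$, which may be either point of $V$. The fiber $U_v$ is regular and local. Hence it is an irreducible closed subset of $U$, of codimension at most $1$. We call its generic point $\xi$.

All schemes are Noetherian $V$-schemes, cohomology is \'etale, and pullbacks of $\Lambda$ are again written $\Lambda$. Put $A=\mathbb Z/r$. We work in derived categories of sheaves of $A$-modules, with derived tensor products. For a closed subset $i\colon Z\to X$ put $A_Z=i_*A$, so that
\[
\HH^n_Z(X,F)=\Hom(A_Z,F[n]).
\]
For $Z\subset Z'$, the extension of supports $\HH^n_Z(X,F)\to\HH^n_{Z'}(X,F)$ is composition with $A_{Z'}\to A_Z$. Besides the localization sequence and excision, we need five standard facts.

\begin{enumerate}
\item \textit{Continuity}. Let $X=\varprojlim X_\alpha$ be a cofiltered limit of affine schemes. Let $Z_\alpha\subset X_\alpha$ and $Z\subset X$ be the preimages of a closed subset of some $X_{\alpha_0}$. Then $\HH^n_Z(X,\Lambda)=\varinjlim\HH^n_{Z_\alpha}(X_\alpha,\Lambda)$.

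\item \textit{Proper supports}. For affine morphisms $p$ of finite type, the functors $Rp_!$ are compatible with composition and base change, and $Rp_!(p^*F\otimes G)\cong F\otimes Rp_!G$ naturally. If $p$ is quasi-finite, then $Rp_!=p_!$ is exact. It equals $p_*$ for finite $p$, and it is left adjoint to $p^*$ for \'etale $p$.

\item \textit{The class of a function}. Let $f$ be any regular function on $X$, possibly a zero divisor, and let $T$ be its zero set. The boundary of the Kummer class $(f)\in\HH^1(X-T,\mu_r)$ is an element
\[
\cl(f)\in\HH^2_T(X,\mu_r)=\Hom(A_T,\mu_r[2]).
\]
It commutes with all pullbacks and does not change when $f$ is multiplied by a unit.

\item \textit{Trace of a curve}. Let $p\colon C\to U$ be smooth and affine of relative dimension $1$, and let $s$ be a section whose ideal is generated by $f$. Then $Rp_!\cl(f)\colon A_U\to Rp_!\mu_r[2]$ has a left inverse.

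\item \textit{Tame inertia}. Let $B$ be the spectrum of a henselian DVR with closed point $b$ and uniformizer $t$. Every element of $\HH^n_b(B,\Lambda)$ has the form $\beta\circ\cl(t)$ for some $\beta\in\Hom(\mu_r[2],\Lambda[n])=\HH^{n-2}(B,\Lambda(-1))$.
\end{enumerate}

Property 1 follows from \cite[VII, \S5]{SGA4} and the five lemma. For Property 2 see \cite[XVII, \S\S5--6]{SGA4}. Property 3 is immediate from the definition. In Property 4 the left inverse is, up to sign, the trace $\tr\colon Rp_!\mu_r[2]\to A_U$ of \cite[XVIII, \S1.1]{SGA4}. Indeed, the composite is an endomorphism of the sheaf $A_U$, so it can be computed on geometric fibers, where the class of a point has trace $1$ \cite[Cycle, \S2.1]{SGA4h}. Property 5 is the classical isomorphism $\HH^{n-2}(b,\Lambda(-1))\cong\HH^n_b(B,\Lambda)$ \cite[I, \S5]{SGA5}, combined with $\HH^*(B,\Lambda(-1))=\HH^*(b,\Lambda(-1))$. It expresses the fact that the inertia group has cohomology $\Lambda$ in degree $0$, $\Lambda(-1)\cup(t)$ in degree $1$, and zero in higher degrees.

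Let $\HH^n_{\Phi^c}$ be the colimit of the groups $\HH^n_Z(U,\Lambda)$ over closed subsets $Z\subset U$ of codimension at least $c$. The localization sequences give exact sequences
\begin{equation}\label{coniveau}
\dotsb\to\HH^n_{\Phi^{c+1}}\xrightarrow{\ \ext\ }\HH^n_{\Phi^c}\to
\bigoplus_{x\in U^{(c)}}\HH^n_x(U,\Lambda)\xrightarrow{\ \partial\ }\HH^{n+1}_{\Phi^{c+1}}\to\dotsb. \tag{$*$}
\end{equation}
By definition, the differential of the Cousin complex is $\partial$ followed by the map from $\HH^{n+1}_{\Phi^{c+1}}$ to the next direct sum \cite[Section 1]{CHK}.

The vanishing of the maps $\ext$ will follow from the two lemmas below. Section~\ref{reduction} constructs the curve needed for the second one, Section~\ref{quasifinite} proves both, and Section~\ref{general} deduces the theorem.

\begin{lemma}\label{dvr}
Let $B$ be a $V$-scheme which is the spectrum of a DVR with fraction field $L$. Then $\HH^n(B,\Lambda)\to\HH^n(L,\Lambda)$ is injective.
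\end{lemma}

\begin{lemma}\label{efface}
Let $c\geqslant0$, and let $Z\subset U$ be a closed subset of codimension at least $c+1$ with $\xi\notin Z$. For every $a\in\HH^n_Z(U,\Lambda)$ there is a closed subset $Z'\supset Z$ of codimension at least $c$ such that $a$ maps to zero in $\HH^n_{Z'}(U,\Lambda)$.
\end{lemma}

\section{Reduction to the case of a relative curve}\label{reduction}

\begin{theorem}[Popescu {\cite{Popescu}, \cite[Tag 07GC]{Stacks}}]\label{popescu}
If $R\to S$ is a geometrically regular homomorphism of Noetherian rings, then $S$ is a filtered colimit of smooth $R$-algebras.
\end{theorem}

\begin{lemma}\label{curve}
Let $c$, $Z$ and $a$ be as in Lemma~\ref{efface}, with $Z\neq\varnothing$. There exist a smooth affine morphism $p\colon C\to U$ of relative dimension $1$, a section $s$ whose ideal is generated by a function $f$, a closed subset $W\subset C$, and a class $\tilde a\in\HH^n_W(C,\Lambda)$ such that
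\begin{enumerate}
\item[(i)] $s^{-1}(W)=Z$ and $s^*\tilde a=a$;
\item[(ii)] $W$ is quasi-finite over $U$;
\item[(iii)] the closure of $p(W)$ has codimension at least $c$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{model of dimension $m$} we mean a smooth affine morphism $p\colon Y\to U$ of relative dimension $m$, with a section $s$, a closed subset $W\subset Y$ and a class $\tilde a\in\HH^n_W(Y,\Lambda)$, such that (i) holds and
\[
\dim_y W_u<m,\qquad\text{where } y=s(u).
\]
Since $u\in Z$, we have $y\in W_u$, so $m\geqslant1$. Every open neighborhood of $y$ contains $s(U)$, because $U$ is local. Thus a model remains a model when $Y$ is shrunk to an affine neighborhood of $y$.

\textit{Step 1. A model exists.} By Theorem~\ref{popescu} and continuity, there are a smooth affine $V$-scheme $X$, a $V$-morphism $h\colon U\to X$, a closed subset $Z_X\subset X$ with $h^{-1}(Z_X)=Z$, and a class $a_X\in\HH^n_{Z_X}(X,\Lambda)$ with $h^*a_X=a$. Let $X'$ be the connected component of $X_v$ that contains $h(U_v)$. It is smooth over $v$, hence irreducible, and $h(\xi)\notin Z_X$. Therefore $\dim(Z_X\cap X')<\dim X'$. Take $Y=X\times_VU$ and $s=(h,\mathrm{id})$, and let $W$ and $\tilde a$ be the pullbacks of $Z_X$ and $a_X$. The field extension $k(u)/k(v)$ preserves dimensions, so a neighborhood of $y$ is a model of dimension $\dim X'$.

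\textit{Step 2. A model of dimension $m\geqslant2$ contains one of dimension $m-1$.} Let $\mathfrak n\subset\OO(Y_u)$ be the maximal ideal of $y$. By prime avoidance \cite[Tag 00DS]{Stacks}, some $\bar t\in\mathfrak n-\mathfrak n^2$ vanishes identically on no positive-dimensional irreducible component of $W_u$. Lift it to $t\in\OO(Y)$. The function $s^*t$ vanishes at $u$, so $t-p^*s^*t$ is also a lift, and we may assume that $s^*t=0$. Then $s$ factors through the subscheme $Y'=\{t=0\}$. As $y$ is $k(u)$-rational and $\bar t\notin\mathfrak n^2$, the differential $dt$ is nonzero at $y$. Hence $Y'$ is smooth over $U$ of relative dimension $m-1$ near $y$. By the choice of $\bar t$, we have $\dim_y(W\cap Y')_u\leqslant m-2$. It remains to restrict $W$ and $\tilde a$ to a neighborhood of $y$ in $Y'$.

\textit{Step 3. Condition (ii).} Repeating Step 2, we reach a model $C$ of dimension $1$. Now $y$ is isolated in $W_u$, so $W\to U$ is quasi-finite near $y$ \cite[Tag 01TI]{Stacks}. A section of a smooth curve is a Cartier divisor. Shrink $C$ so that (ii) holds, the ideal of $s(U)$ has a generator $f$, and every irreducible component of $W$ passes through $y$.

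\textit{Step 4. Condition (iii).} Put $d=\dim U$, so that $\OO_{C,y}$ is regular of dimension $d+1$. Give $W$ the reduced structure. The zero set of $f$ in $\spec\OO_{W,y}$ is $s(Z)$, so Krull's principal ideal theorem gives
\[
\dim\OO_{W,y}\leqslant\dim Z+1\leqslant d-c.
\]
Let $w$ be a generic point of $W$. It specializes to $y$, hence $\dim\OO_{C,w}\geqslant(d+1)-(d-c)=c+1$. The fibers of $p$ have dimension $1$, so $\dim\OO_{U,p(w)}\geqslant\dim\OO_{C,w}-1\geqslant c$. The finitely many points $p(w)$ are dense in $p(W)$, and (iii) follows.
\end{proof}

\section{The quasi-finite case}\label{quasifinite}

\begin{lemma}\label{vanishing}
Let $B$ be a local scheme and $q\colon W\to B$ an affine quasi-finite morphism. Let $f\in\OO(W)$ be a function whose zero scheme $T$ is nonempty and maps to $B$ by a closed immersion. Then the class
\[
q_!\cl(f)\in\Hom(A_{q(T)},q_!\mu_r[2])=\HH^2_{q(T)}(B,q_!\mu_r)
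\]
maps to zero in $\HH^2(B,q_!\mu_r)$.
\end{lemma}

\begin{proof}
By Zariski's Main Theorem \cite[Tag 05K0]{Stacks}, $q$ is the composite of an open immersion $j\colon W\to\overline W$ and a finite morphism $\bar q\colon\overline W\to B$. Thus $\overline W=\spec P$ for a semi-local ring $P$. The scheme $T$ is finite over $B$, so it is closed in $\overline W$. Let $I\subset P$ be its ideal. Moreover $T$ is local, say with closed point $z$, so $P/I=P_z/fP_z$. Clearing denominators, choose $g_0\in P$ which is a unit multiple of $f$ in $P_z$. Then $g_0\in I$.

Let $D$ be the union of $\overline W-W$ and the finitely many closed points of $\overline W$ other than $z$, with the reduced structure. It is closed and disjoint from $T$. The Chinese remainder theorem gives $g\in P$ with
\[
g\equiv g_0 \pmod{I^2},\qquad g|_D=1.
\]
Since $I^2P_z=f^2P_z$ and $f(z)=0$, the function $g$ is also a unit multiple of $f$ in $P_z$. The same then holds on an open neighborhood $N\subset W$ of $z$, and $N$ contains $T$. The only closed point at which $g$ vanishes is $z$, so all zeros of $g$ lie in $N$. Hence the zero set of $g$ on $\overline W$ is exactly $T$.

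Let $i$ be the inclusion of the reduced complement $\overline W-W$, and consider the exact sequence
\[
0\to j_!\mu_r\to\mu_r\to i_*\mu_r\to0.
\]
As $i^*g=1$, the Kummer class $(g)\in\HH^1(\overline W-T,\mu_r)$ lifts to some $\gamma\in\HH^1(\overline W-T,j_!\mu_r)$. The elements $\partial\gamma$ and $j_!\cl(f)$ of $\HH^2_T(\overline W,j_!\mu_r)$ both restrict to $\cl(g)=\cl(f)$ on $N$. By excision they are equal. So $j_!\cl(f)$ is a boundary, and the composite
\[
A_{\overline W}\to A_T\xrightarrow{\ j_!\cl(f)\ }j_!\mu_r[2]
\]
is zero. To conclude, apply $\bar q_*$ and precompose with $A_B\to\bar q_*A_{\overline W}$.
\end{proof}

We prove both lemmas of Section~\ref{preliminaries} by factoring the given class through a morphism of the form $q_!\cl(f)$.

\begin{proof}[Proof of Lemma~\ref{dvr}]
Let $b$ be the closed point of $B$ and $t$ a uniformizer. We must show that every $a\in\HH^n_b(B,\Lambda)$ maps to zero in $\HH^n(B,\Lambda)$. Apply Property 5 to the henselization of $B$. By continuity, there are an affine \'etale morphism $q\colon W\to B$, which is an isomorphism over $b$, and a morphism $\beta\colon\mu_r[2]\to q^*\Lambda[n]$ on $W$ such that $q^*a=\beta\circ\cl(q^*t)$. The counit $\varepsilon\colon q_!q^*\to\mathrm{id}$ identifies $q_!q^*A_b$ with $A_b$. By its naturality,
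\[
a=\varepsilon\circ q_!q^*a=\varepsilon\circ q_!\beta\circ q_!\cl(q^*t).
\]
By Lemma~\ref{vanishing}, this becomes zero after composition with $A_B\to A_b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{efface}]
We may assume that $Z\neq\varnothing$. Take $p\colon C\to U$, $s$, $f$, $W$ and $\tilde a$ from Lemma~\ref{curve}, and let $Z'$ be the closure of $p(W)$. It contains $Z$ and has codimension at least $c$. Let $i\colon W\to C$ be the inclusion, with $W$ reduced, and put $q=p\circ i$.

Tensoring $\tilde a\colon A_W\to p^*\Lambda[n]$ with $\cl(f)\colon s_*A\to\mu_r[2]$ gives the commutative square on the left:
\[
\begin{tikzcd}[column sep=large]
A_W\otimes s_*A \arrow[r, "1\otimes\cl(f)"] \arrow[d, "\tilde a\otimes1"'] & {A_W\otimes\mu_r[2]} \arrow[d, "\tilde a\otimes1"] \\
{p^*\Lambda[n]\otimes s_*A} \arrow[r, "1\otimes\cl(f)"] & {p^*\Lambda[n]\otimes\mu_r[2]}
\end{tikzcd}
\qquad
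\begin{tikzcd}[column sep=large]
A_Z \arrow[r, "q_!\cl(i^*f)"] \arrow[d, "a"'] & {q_!\mu_r[2]} \arrow[d] \\
{\Lambda[n]} \arrow[r, "\sigma"] & {\Lambda[n]\otimes Rp_!\mu_r[2].}
\end{tikzcd}
\]
There are natural isomorphisms $A_W\otimes F\cong i_*i^*F$ and $F\otimes s_*A\cong s_*s^*F$. They identify its top arrow with $i_*\cl(i^*f)$ and its left arrow with $s_*s^*\tilde a=s_*a$. Now apply $Rp_!$. Since $Rp_!i_*=q_!$ and $Rp_!s_*=\mathrm{id}$, we obtain the square on the right, where $\sigma=1\otimes Rp_!\cl(f)$ by Property 2. By Property 4, $\sigma$ has a left inverse. Hence $a$ factors through $q_!\cl(i^*f)$.

The zero scheme of $i^*f$ is a closed subscheme of $s(U)$ with image $Z$, so Lemma~\ref{vanishing} applies. It shows that $q_!\cl(i^*f)$ maps to zero in $\HH^2(U,q_!\mu_r)$. This group equals $\HH^2_{Z'}(U,q_!\mu_r)$, because the sheaf $q_!\mu_r$ vanishes on $U-Z'$. Thus $q_!\cl(i^*f)$ becomes zero after composition with $A_{Z'}\to A_Z$, and therefore so does $a$.
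\end{proof}

\section{The general case}\label{general}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that $\ext\colon\HH^n_{\Phi^{c+1}}\to\HH^n_{\Phi^c}$ is zero for all $n$ and all $c\geqslant0$. For $c\geqslant1$ this is Lemma~\ref{efface}, since a closed subset of codimension at least $2$ cannot contain $\xi$.

Let $c=0$, and let $a\in\HH^n_{\Phi^0}=\HH^n(U,\Lambda)$ lie in the image of $\ext$. Then $a$ vanishes at $\eta$. The ring $\OO_{U,\xi}$ is either the fraction field of $S$ or a DVR, so by Lemma~\ref{dvr} the class $a$ vanishes on $\spec\OO_{U,\xi}$. By continuity it vanishes on an open neighborhood of $\xi$. Hence $a$ comes from $\HH^n_Z(U,\Lambda)$ for a closed subset $Z$ with $\xi\notin Z$, and Lemma~\ref{efface} with $c=0$ gives $a=0$.

By the claim, the sequences \eqref{coniveau} break up into short exact sequences
\[
0\to\HH^{n+c}_{\Phi^c}\to\bigoplus_{x\in U^{(c)}}\HH^{n+c}_x(U,\Lambda)\to\HH^{n+c+1}_{\Phi^{c+1}}\to0,\qquad c\geqslant0.
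\]
The Cousin complex is obtained by splicing them, so it is exact.
\end{proof}

\begin{remark}
The proof also works for a finite locally constant sheaf $\Lambda$ of $\mathbb Z/r$-modules on $U$ that does not come from $V$; over a field, such coefficients are treated in \cite{PZ}. Only Step 1 of Lemma~\ref{curve} changes. Choose $X$ so that $\Lambda\cong h^*\Lambda_X$ for a finite locally constant sheaf $\Lambda_X$ on $X$. Let $Y$ be the scheme of isomorphisms between the pullbacks of $\Lambda_X$ and $\Lambda$ to $X\times_VU$. It is finite \'etale over $X\times_VU$, and the chosen isomorphism lifts the section $(h,\mathrm{id})$ to $Y$. On $Y$ the pullback of $a_X$ has coefficients in $p^*\Lambda$, so we again obtain a model.
\end{remark}

\end{document}
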